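# Star cluster dynamics without core collapse: the long-time solution for electrons in an ultracold plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electrons held by a spherical ion cloud obey the orbit-averaged Fokker–Planck equation of star clusters. They are usually described by a King distribution whose reduced depth $\eta$ is left free. We determine the long-time behaviour of every regular global solution of this equation, keeping the nonlinear collision term and the self-consistent potential. The density never collapses. A finite number of electrons evaporates, and we give this number exactly. The temperature falls as $D_\infty/\ln t$, where the final depth $D_\infty$ is explicit, so that $\eta\sim\ln t$. For distributions that decrease with energy, we prove an H-theorem in the presence of escape, and from it derive the King distribution and its evaporation rate as short-time averages. For a Gaussian cloud, the results give a sharp square-root law for the charge imbalance and a temperature formula with no adjustable parameter.

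**Key words:** stellar dynamics – plasmas – methods: analytical

## 1 Introduction

Two-body relaxation drives a globular cluster to core collapse and, in a tidal field, to dissolution (Hénon 1961; Cohn 1980). This evolution is known mainly from special solutions and numerical integration of the orbit-averaged Fokker–Planck equation.

Comparat et al. (2005, hereafter C05) showed that the same equation, with a negative gravitational constant, governs the electrons of an ultracold plasma (Killian et al. 1999). Replacing the field particles by a thermal bath, they obtained the distribution of Michie (1963) and King (1965). They fitted the resulting equilibria by

$$1.9(\eta-2)\,k_BT\approx\sqrt{\frac2\pi}\,\frac{q_e^2}{4\pi\varepsilon_0}\,\frac{\Delta N}{\sigma}.$$

Here $\Delta N$ is the excess of ions over electrons, $\sigma$ is the cloud radius and $\eta k_BT$ is the depth of the well. Because $\eta$ was unknown, this relation gave no absolute temperature. The evolution of $\eta$ was left open.

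Later work has assumed the King form (Vrinceanu, Balaraman & Collins 2008; Witte & Roberts 2014), computed the well at zero temperature (Twedt & Rolston 2010; Wilson, Chen & Roberts 2013), or used particle simulations (Guthrie & Roberts 2015; Witte & Roberts 2017). The closest mathematical analysis that we know, by Lemou & Chavanis (2010), treats escape in a linear, spatially homogeneous equation with a prescribed bath.

In this paper we use no bath, no prescribed potential and no trial distribution. We take the existence of a regular solution for granted and prove three results.

1. From any initial state, the electrons settle into a cold neutral core whose size is fixed by the initial energy (equations 11 and 18).
2. The temperature obeys $k_BT\ln t\to D_\infty$, and $\eta/\ln t\to1$ (equation 27).
3. If the initial distribution does not increase with energy, its short-time average approaches a King distribution at all but a vanishing fraction of late times. The amplitude and the escape rate are determined (equations 34 and 35).

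Section 2 sets out the equations. Section 3 finds the final state and Section 4 the cooling law. Section 5 derives the King distribution. Section 6 applies the results to a Gaussian plasma and discusses their range of validity.

## 2 Orbit-averaged Fokker–Planck equation

### 2.1 Scale units and assumptions

We set $m_e=k_B=q_e^2/4\pi\varepsilon_0=1$. As in section 6 of C05, the system is spherical, isotropic and truncated at a radius $r_t$. The ions are held fixed. Their density $n_i(r)$ is any continuous, positive, non-increasing function on $[0,r_t]$, and $n_0=n_i(0)$.

Let $N_i(r)$ and $N_e(r)$ count the ions and electrons within $r$, with totals $N_i$ and $N$. The distribution $f\ge0$ depends on time and on $E=v^2/2+\Phi$, where

$$\Phi(r)=\int_0^r\frac{Q(y)}{y^2}dy,\qquad Q(r)=N_i(r)-N_e(r),\qquad n_e=4\pi\int_\Phi^\infty f\sqrt{2(E-\Phi)}\,dE.\tag{1}$$

It vanishes for $E\ge E_t=\Phi(r_t)$. The subscript $t$ always denotes truncation, while subscripts $E$, $\tau$ and $r$ denote derivatives. The phase volume and the density of states are

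$$\tau=\frac{4\pi}3\int_{r<r_t}[2(E-\Phi)]_+^{3/2}d^3r,\qquad p=\tau_E=4\pi\int_{r<r_t}[2(E-\Phi)]_+^{1/2}d^3r,\tag{2}$$

and $\tau_t=\tau(E_t)$. We measure time by $dt=16\pi^2\ln\Lambda\,dt_{\rm lab}$, where $\ln\Lambda$ is the Coulomb logarithm. The equation of Hénon (1961) and C05 is then

$$\left(\frac{\partial f}{\partial t}\right)_\tau=\Pi_\tau,\qquad \Pi=\int\min(\tau,\tau')\,(f'f_E-ff'_{E'})\,dE'=Mf+Hf_E.\tag{3}$$

A prime marks evaluation at $E'$, and

$$M=\int_0^\tau f'\,d\tau',\qquad H=\int\min(\tau,\tau')f'\,dE'.$$

The evaporation rate is $J=-\dot N=-\Pi(E_t)\ge0$. We define $T$ by writing the kinetic energy as $\frac32NT$, which gives

$$NT=\int f\tau\,dE,\qquad H\le NT.\tag{4}$$

The reduced depth is $\eta=E_t/T$.

We consider any solution with $N(0)>0$ that is *regular* for all $t\ge0$. By this we mean that $f$, $f_E$, $(\partial f/\partial t)_\tau$ and $\partial\Phi/\partial t$ are continuous up to the boundaries. The letters $C$ and $c$ stand for positive constants independent of time, which may change from line to line.

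### 2.2 Shape of the potential well

We first show that $Q\ge0$. Suppose that $Q<0$ on a maximal interval $(r_1,r_2)$, with $Q(r_1)=0$. There $\Phi$ decreases, so $n_i-n_e$ is non-increasing by (1). This difference is negative at points arbitrarily close to $r_1$, and hence on the whole interval. Thus $Q$ keeps decreasing and $r_2=r_t$. It follows that $n_e(r_t)\ge n_i(r_t)>0$, which contradicts $n_e(r_t)=0$.

Therefore $\Phi$ is non-decreasing and $n_e$ is non-increasing in $r$. The sign of $Q$ near the centre gives

$$n_e\le n_0,\qquad 0\le Q\le\omega^2r^3,\qquad\omega^2=4\pi n_0/3.\tag{5}$$

The electron density thus cannot collapse, and $E_t$, $\tau_t$ and $p$ are bounded.

Since $0\le\Phi\le\omega^2r^2/2$, comparison with a harmonic well gives $\tau\ge4\pi^3E^3/3\omega^3$ for $E\le E_t$. Define $s(\tau)=\omega(3\tau/4\pi^3)^{1/3}$. From (2),

$$p_E\ge0,\qquad Ep\ge\tfrac32\tau,\qquad s\ge E,\qquad s_E=\frac{sp}{3\tau}\ge\frac12,\qquad\frac\tau p\ge cE^{5/2}.\tag{6}$$

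The last bound uses $p\le C\sqrt E$.

We shall compare potentials through the norm $\|Q\|^2=\int_0^{r_t}Q^2r^{-2}dr$. Split the integral in (1) at a radius $y$, using (5) inside and the Cauchy–Schwarz inequality outside. For two states this gives $|\Phi_2-\Phi_1|\le\omega^2y^2/2+y^{-1/2}\|Q_2-Q_1\|$. Optimizing in $y$,

$$\max|\Phi_2-\Phi_1|\le C\|Q_2-Q_1\|^{4/5}.\tag{7}$$

By (2), the energies at equal $\tau$ obey the same bound.

### 2.3 Energy conservation and virial theorem

The energy inside $r_t$ is

$$U=\tfrac32NT+W,\qquad W=\tfrac12\|Q\|^2.\tag{8}$$

Its derivative is $\dot U=\int(E-E_t)\,\partial_tf\,d^3r\,d^3v$. At a fixed point of phase space, $\partial_tf$ differs from $(\partial_tf)_\tau$ by $f_\tau[(\partial_t\tau)_E+p\,\partial_t\Phi]$. By (2), this term has zero mean on each energy surface. Hence

$$\dot U=\int(E-E_t)\Pi_E\,dE=-\int\Pi\,dE=0,$$

because the integrand in (3) is antisymmetric.

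The electron pressure has gradient $-n_e\Phi_r$ and vanishes at $r_t$. Integration by parts gives the virial theorem,

$$3NT=\int_0^{r_t}4\pi r^3n_e\Phi_r\,dr.\tag{9}$$

## 3 Evaporation and final state

### 3.1 Cold states

At zero temperature, $N$ electrons neutralize the innermost $N$ ions and leave the others bare (Breizman & Arefiev 2003; Twedt & Rolston 2010). The charge profile, energy and depth of this state are

$$Q_N=[N_i(r)-N]_+,\qquad W_0(N)=\tfrac12\|Q_N\|^2,\qquad D(N)=-\frac{dW_0}{dN}=\int_0^{r_t}\frac{Q_N}{r^2}dr.\tag{10}$$

The function $W_0$ decreases strictly to $W_0(N_i)=0$. Expanding $W_0(0)=\frac12\|Q+N_e\|^2$ gives

$$W_0(0)-U=\int(E_t-E)f\,d\tau+\tfrac12\|N_e\|^2>0.$$

There is therefore exactly one number $N_\infty\in(0,N_i)$ such that

$$W_0(N_\infty)=U.\tag{11}$$

Let $m(r)=N-N_e(r)$ count the electrons outside $r$. Since $Q=N_i(r)-N+m\ge0$, we have $0\le Q-Q_N\le m$. Thus $W\ge W_0(N)$, and at all times

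$$N>N_\infty,\qquad \eta T\ge D(N).\tag{12}$$

The excess energy $X=U-W_0(N)$ is positive, and $\dot X=-D(N)J\le0$. It satisfies

$$0\le X-\tfrac32NT\le\int(Q-Q_N)\Phi_r\,dr\le\int m\,\Phi_r\,dr=\int\Phi\,dN_e.\tag{13}$$

In particular $X\le\int Ef\,d\tau$. Since $NT=\int(\tau/p)f\,d\tau$, the last bound in (6) and Jensen's inequality give

$$T\ge cX^{5/2}.\tag{14}$$

### 3.2 Weighted moments

To show that evaporation cannot stall, we use exponential weights, as in the escape problem of Kramers (1940). We take them to be functions of the adiabatic invariant $\tau$, so that no time derivative of the potential appears.

Let $w(\tau)\ge0$ be continuous and piecewise differentiable. Put $\chi=\int_0^\tau w\,d\tau$ and $I=\int\chi f\,d\tau$. Two integrations by parts in (3) give

$$\dot I+\chi(\tau_t)J=\int f\,[Hw_E-Mw+\xi w]\,d\tau,\qquad\xi=H_E+Hp_E/p.\tag{15}$$

Here $\xi\ge0$, because $H_E=p\int_E^{E_t}f'dE'$ and $p_E\geq0$.

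The diffusion coefficient $H$ vanishes at the bottom of the well, so this region needs a separate estimate. Suppose that, for some $\tau_*\le\tau_t$:

- the region $\tau<\tau_*$ contains at least half of the kinetic energy;
- in this region $w\ge1$ and $d\ln w/ds\ge\lambda$, where $\lambda T\ge128$.

Then

$$\int_0^{\tau_*}f\,[Hw_E-Mw]\,d\tau\ge N^2.\tag{16}$$

To prove this, choose $\tau_m$ such that $\int_{\tau<\tau_m}f\tau\,dE=NT/4$, and let $w_m=w(\tau_m/8)$. The region $\tau<\tau_m/8$ contributes at least $-N^2w_m$. For $\tau\ge\tau_m/8$ we have $H\ge NT/32$, so the bracket is at least $(\lambda T/64-1)Nw\ge Nw$.

For $\tau\ge\tau_m$ we also have $s-s(\tau_m/8)\ge s/2$, so that $w\ge w_me^{\lambda s/2}\ge w_m\lambda E/2$. By (6), $\int_{\tau_m}^{\tau_*}Ef\,d\tau\ge3NT/8$. This last region therefore contributes at least $\frac3{16}\lambda TN^2w_m\ge24N^2w_m$, which proves (16).

Finally, suppose that the right side of (15) is at least $N^2$ throughout $[t_0,t_1]$. Integration gives

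$$N_\infty^2(t_1-t_0)\le N_i\max_{[t_0,t_1]}\chi(\tau_t).\tag{17}$$

### 3.3 Final charge

On $[0,t_1]$ we have $T\ge cX(t_1)^{5/2}$, because $X$ is non-increasing. Take $\tau_*=\tau_t$ and $w=e^{\lambda s}$, with $\lambda=CX(t_1)^{-5/2}$. Equations (16) and (17) give $t_1\le C\exp[CX(t_1)^{-5/2}]$. Hence $X\to0$, and

$$\boxed{N\to N_\infty,\qquad T\to0.}\tag{18}$$

Let $Q_\infty$, $\Phi_\infty$ and $D_\infty$ belong to the cold state with $N_\infty$ electrons. Let $R$ be its core radius, so that $N_i(R)=N_\infty$. We write $\mathcal E(\tau)$ for the energy at phase volume $\tau$ in the potential $\Phi_\infty$.

Both $Q$ and $Q_\infty$ are at least $Q_N\ge0$. It follows that $\|Q-Q_N\|^2$ and $\|Q_\infty-Q_N\|^2$ are each at most $2X$. By (7),

$$\max|\Phi-\Phi_\infty|+\max|E-\mathcal E|+|\mathcal E(\tau_t)-D_\infty|\le CX^{2/5}.\tag{19}$$

Since $Q_r$ is bounded, $Q\to Q_\infty$ uniformly as well.

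## 4 Temperature evolution

The temperature need not be monotonic. We therefore work with the non-increasing quantity $\theta=2X/3N_\infty$, which obeys $NT\le N_\infty\theta$ and $|\dot\theta|\le CJ$. We fix a small $\delta>0$. Constants, and the meaning of a "late" time, may depend on it.

### 4.1 High-energy tail

As $t\to\infty$, uniformly in the region $\mathcal E\ge\delta$,

$$\mathcal E_E\to1,\qquad M\to N_\infty,\qquad\xi\to0.\tag{20}$$

The first limit follows from (2) and (19), since $\mathcal E_E$ is a ratio of two densities of states. The second follows from $N-M\le CNT$, a consequence of (4) and (6).

For the third, we have $H_E\le(p/\tau)NT$ and $H\le NT$, so it is enough to bound

$$p_E=4\pi\int_{\Phi<E}[2(E-\Phi)]^{-1/2}d^3r.$$

Where $\Phi\le\delta/2$ the integrand is bounded. Where $\Phi\ge\delta/2$ we have $\Phi_r\ge c$ at late times, so the singularity makes a bounded contribution.

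Now take a late time $t_0$, and set

$$\beta=\frac{1-\delta}{\theta(t_0)},\qquad w=(e^{\beta\mathcal E}-e^{\beta\delta})_+.$$

For $t\ge t_0$ we have $\beta H\le(1-\delta)N_\infty$. By (20), the bracket in (15) is then at most $-\frac12\delta N_\infty w+N_\infty e^{\beta\delta}$. Moreover $\beta\chi\le Cw$ everywhere, and $\beta\chi\ge ce^{\beta\mathcal E}$ for $\mathcal E\ge2\delta$. Thus $Y=\beta I$ obeys, for some constant $\kappa>0$,

$$\dot Y+ce^{\beta\mathcal E(\tau_t)}J\le-\kappa\beta Y+C\beta e^{\beta\delta}.\tag{21}$$

Let $\gamma=CX(t_0)^{2/5}$ be the bound in (19), and put $L=D_\infty/\kappa$. Integrating (21), first without and then with the term in $J$, gives

$$\begin{aligned}Y(t)&\le Ce^{\beta[D_\infty+\gamma-\kappa(t-t_0)]}+Ce^{\beta\delta},\\ \int_t^{t+L}J\,dt'&\le Ce^{\beta[2\gamma-\kappa(t-t_0)]}+e^{-\beta(D_\infty-3\delta)}.\end{aligned}\tag{22}$$

These bounds involve $\theta(t_0)$, so we must exclude an endless series of rapid drops in $\theta$. Put $t_0^+=t_0+3\gamma/\kappa$. Suppose that $X(t_0^+)<X(t_0)/2$ for every late $t_0$. Iteration then gives a convergent series of time steps, and $X$ vanishes at a finite time. This contradicts $X\ge\frac32NT>0$.

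There are therefore arbitrarily late times $t_0$ with $X(t_0^+)\ge X(t_0)/2$. Choose one, and put $t_k=t_0^++(k-1)L$ and $\theta_k=\theta(t_k)$ for $k\geq1$. Since $\beta\gamma\propto X(t_0)^{-3/5}$, the loss (22) over $[t_1,t_2]$ is negligible compared with $X(t_0)$. Hence $\theta_2\ge\theta_1/2$.

Applying (22) with initial time $t_k$ gives

$$\theta_{k+1}-\theta_{k+2}\le Ce^{-d_0/\theta_k},\qquad d_0=(1-\delta)(D_\infty-3\delta).$$

By induction $\theta_{k+1}\ge\theta_k/2$ for all $k$, and then $\theta_{k+1}/\theta_k\to1$. For $0<d<d_0$, the increments of $e^{d/\theta_k}$ therefore tend to zero, so that $e^{d/\theta_k}=o(k)$. As $\delta$ is arbitrary,

$$\liminf_{t\to\infty}\theta\ln t\ge D_\infty.\tag{23}$$

We also obtain a bound on the number $P=N-M$ of electrons above a given energy. Take $t_0=t-L$ in (22) and use $P\le I/\chi$. This gives $P\le Ce^{-\beta(\mathcal E-2\delta)}$, a bound that is trivial for $\mathcal E<2\delta$. Since $\theta(t-L)/\theta(t)\to1$ and $\delta$ is arbitrary,

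$$P\le\exp\left[-\frac{E-o(1)}\theta\right]\quad\text{uniformly in }E.\tag{24}$$

### 4.2 Kinetic share of the excess energy

We first show that the core becomes neutral, in the sense that

$$Q/r^3\to0\quad\text{uniformly on }0<r\le R.\tag{25}$$

On $[y,R]$ this follows from the uniform convergence of $Q$. For $r\le y$, the monotonicity of $n_e$ gives $N_e(r)/r^3\ge N_e(y)/y^3$. Hence $Q/r^3\le\frac{4\pi}3[n_0-n_i(y)]+o(1)$. Letting $y\to0$ proves (25).

We now compare $Q-Q_N$ in (13) with $r^3n_e$ in the virial theorem (9).

- For $r\le R-\delta$, the density $n_e$ is at least its mean over the shell $[R-\delta,R]$. At late times this mean exceeds $n_i(R)/2$. By (25), $Q-Q_N=o(r^3n_e)$.
- For $|r-R|\le\delta$, monotonicity gives $Q-Q_N\le m(r)\le m(R+\delta)+C\delta\,n_e(r)$, with $C$ independent of $\delta$.
- For $r\ge R+\delta$, we have $Q-Q_N\le m(R+\delta)$.

Together these give

$$0\le X-\tfrac32NT\le[C\delta+o(1)]NT+E_t\,m(R+\delta).$$

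Electrons beyond $R+\delta$ have energy at least $\Phi(R+\delta)\ge c$, so the last term is $o(\theta)$ by (24). Letting $\delta\to0$,

$$T/\theta\to1.\tag{26}$$

### 4.3 Cooling law

Let $\tau_*$ correspond to $\mathcal E=\delta$, and put $s_*=s(\tau_*)$. On $[t_0,t_1]$, with $t_0$ late, choose

$$\ln w=\frac{256\min(s,s_*)+(1+\delta)\mathcal E}{\theta(t_1)}.$$

By (24) and (26), the region $\tau>\tau_*$ holds a vanishing share of the kinetic energy. Hence (16) applies below $\tau_*$. Above $\tau_*$ we have $H=[1-o(1)]NT$, so that $Hw_E\ge Nw\geq Mw$ by (20) and (26). Equation (17) now gives

$$t_1-t_0\le C\exp\frac{256s_*+(1+\delta)(D_\infty+\delta)}{\theta(t_1)}.$$

Let $t_1\to\infty$ and then $\delta\to0$, so that $s_*\to0$. We find $\limsup\theta\ln t\le D_\infty$. With (19), (23) and (26), this proves

$$\boxed{T\sim\frac{D_\infty}{\ln t},\qquad\eta\sim\ln t.}\tag{27}$$

The initial distribution enters only through its energy $U$. The tail bound (24) becomes $P\le t^{o(1)}e^{-E/T}$.

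## 5 Kramers–Michie–King solution

In this section we assume that $f_E\le0$ initially, as is true of every King model.

This property persists. Let $\mu$ be the maximum of $f(\tau_b)-f(\tau_a)$ over $\tau_a\le\tau_b$, and suppose that $\mu>0$. Then $\tau_b$ is an interior local maximum, where (3) gives $\partial_tf\le f^2$. Likewise $\tau_a$ is a local minimum, where $\partial_tf\ge f^2$. (If $\tau_a=0$, evaluate $\partial_tf=\lim\Pi/\tau$ along points where $f_E\ge0$.) Thus $\dot\mu\le2\mu\max f$, and $\mu$ stays zero by Gronwall's inequality.

### 5.1 H-theorem with escape

The Boltzmann entropy balance is singular at the escape energy. We use instead

$$S=\int[(f+\epsilon)\ln(1+f/\epsilon)-f]\,d\tau\ge0,$$

with a constant $\epsilon>0$. Up to sign, this is the generalized entropy associated with King models (Chavanis, Lemou & Méhats 2015). We now show that it is almost monotonic under (3).

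Put $a=f/(f+\epsilon)$ and $b=f_E/\sqrt{f(f+\epsilon)}$, with $b=0$ where $f=0$. The boundary terms vanish, so $\dot S=-\int\Pi f_E(f+\epsilon)^{-1}dE$. Symmetrizing in $E$ and $E'$,

$$\dot S=-\Sigma+\frac12\iint\min(\tau,\tau')(\sqrt a-\sqrt{a'})^2f_Ef'_{E'}\,dE\,dE',$$

$$\Sigma=\frac12\iint\min(\tau,\tau')ff'(b-b')^2\,dE\,dE'.$$

We have $(\sqrt a-\sqrt{a'})^2\le(1-a)^2+(1-a')^2$. Because $f$ is monotonic,

$$\int\tau|f_E|\,dE=N,\qquad\int(1-a)^2|f_E|\,dE\le\int_0^\infty\frac{\epsilon^2\,df}{(f+\epsilon)^2}=\epsilon.$$

We obtain the H-theorem

$$\dot S\le-\Sigma+\epsilon N.\tag{28}$$

The departure from a Maxwellian is measured by $z=f_E+f/T$ and $Z=\int\tau|z|\,dE$. By (4), $NTz=\int\tau'(f'f_E-ff'_{E'})\,dE'$. Writing $f_E=fb+(1-\sqrt a)f_E$ gives

$$NTZ\le\iint\tau\tau'ff'|b-b'|\,dE\,dE'+2NT\int\tau(1-a)|f_E|\,dE.$$

Apply the Cauchy–Schwarz inequality to both terms, with $\tau\tau'\le\tau_t\min(\tau,\tau')$. The result is $Z\le C(\sqrt\Sigma+\sqrt\epsilon)$.

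Now fix a large $t$ and take $\epsilon=1/t$. Then $S(0)\le C\ln t$, and (28) gives $\int_0^{2t}\Sigma\,dt'\le C\ln t$. Since the total loss of electrons is finite,

$$\int_t^{2t}(Z+J)\,dt'\le C\sqrt{t\ln t}.\tag{29}$$

Divide $[t,2t]$ into equal windows of length $\ell\sim t^{1/5}$. Let $\langle\cdot\rangle$ denote the average over a window at fixed $\tau$. Call a window *quiet* if $\langle Z+J\rangle\le t^{-2/5}$. By (29), the fraction of windows that are not quiet is at most $Ct^{-1/10}\sqrt{\ln t}$. The estimates below are uniform over quiet windows.

### 5.2 Slow change of the potential

Equation (3) can be written $\Pi=\int\min(\tau,\tau')(f'z-fz')\,dE'$, so that $\int\tau|\Pi|\,dE\le2NTZ$. Also, $\partial_tM$ equals $\Pi$ below $\tau_t$ and $-J$ above it. For two instants, labelled 1 and 2, of a quiet window we therefore have

$$\int_0^{\tau_{t,1}}\tau\,|M_2-M_1|\,d\tau\le Ct^{-1/5}.\tag{30}$$

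We convert this into a bound on the potential by a rearrangement argument, of the kind used in stability theory by Gardner (1963) and Lemou, Méhats & Raphaël (2012). Expanding $U_2=U_1$ gives

$$\tfrac12\|Q_2-Q_1\|^2=\int(E_{t,1}-E_1)(f_2-f_1)\,d^3r\,d^3v.$$

The integral of a product of non-negative functions is at most that of their non-increasing rearrangements (Lieb & Loss 2001, theorem 3.4). Apply this to $(E_{t,1}-E_1)_+$ and $f_2$, and integrate by parts:

$$\tfrac12\|Q_2-Q_1\|^2\le\int_0^{\tau_{t,1}}[E_{t,1}-E_1(\tau)]\,[f_2(\tau)-f_1(\tau)]\,d\tau=\int(M_2-M_1)\,dE_1.\tag{31}$$

By (6), $dE_1\le C\tau^{-2/3}d\tau$. Split the last integral at $\tau=t^{-1/10}$, using $M\le N_i$ below and (30) above. Both parts are at most $Ct^{-1/30}$.

By (2), (7) and (8), the quantities $\Phi$, $E_t$, $N$, $T$, $E(\tau)$ and $p(\tau)$ thus vary by $O(t^{-c})$ across the window. Since $T\sim D_\infty/\ln t$, the factor $e^{E/T}$ has a vanishing relative variation. In averaged formulae we may therefore evaluate all of them at the start of the window.

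### 5.3 Core and tail of the distribution

Fix the phase volume $\tau_c$ at which $\mathcal E=D_\infty/10$. Its energy $E_c$ satisfies $e^{E_c/T}=t^{1/10+o(1)}$. Let $B$ be the instantaneous value of $fe^{E/T}$ at $\tau_c$. Since $(fe^{E/T})_E=ze^{E/T}$, for $E\le E_c$ we have

$$|fe^{E/T}-B|\le t^{1/10+o(1)}\int_E^{E_c}|z'|\,dE'.$$

The last integral is at most $Z/\tau$, and its integral over $\tau$ is at most $Z$.

To find $B$, count the electrons in the ball of radius $1/\ln t$, whose volume we call $V$. By (25), their number is $[1+o(1)]n_0V$. In this ball $\Phi/T\to0$ by (5). The preceding estimate and the tail bound show that the same number equals

$$[1+o(1)]\,B(2\pi T)^{3/2}V+O\big(t^{1/10+o(1)}Z+t^{-1/10+o(1)}\big).$$

Average over the window, and use $\tau\ge cT^3$ for $E\ge T$. We obtain

$$\langle f\rangle=[1+o(1)]\frac{n_0\,e^{-E/T}}{(2\pi T)^{3/2}},\qquad T\le E\le E_c.\tag{32}$$

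Above $\tau_c$, the tail bound gives $M=N[1+O(t^{-c})]$ and $H=NT[1+O(t^{-c})]$. Below $\tau_t$ we have $\Pi=-J-\partial_tP$, while above $\tau_t$ both $\Pi$ and $P$ vanish. In $\Pi=Mf+Hpf_\tau$, neither $f$ nor $f_\tau$ changes sign. The coefficients can therefore be taken out of the average with the same relative error:

$$[1+O(t^{-c})]\langle f\rangle+[1+O(t^{-c})]\,T\langle f\rangle_E=-\frac jN+O\big(t^{-1/5+o(1)}\big)e^{-E/T}.\tag{33}$$

The last term comes from the change of $P$ across the window, divided by $\ell$. The function $j=\langle J\,\mathbf 1_{\tau<\tau_t}\rangle$ equals $\langle J\rangle$, except within $O(t^{-c})$ of $E_t$, where it lies between $0$ and $\langle J\rangle$.

Integrate (33) downwards from the largest value of $\tau_t$ in the window, where $\langle f\rangle=0$. For $E_c\le E\le E_t$ this gives

$$\langle f\rangle=\frac{\langle J\rangle}N\left\{[1+o(1)]e^{(E_t-E)/T}-1\right\}+O(t^{-c})e^{-E/T}.$$

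Matching with (32) at $E_c$ determines $\langle J\rangle$. In every quiet window, uniformly for $T\le E\le E_t$, we have proved

$$\boxed{\langle f\rangle=\frac{n_0}{(2\pi T)^{3/2}}\left\{[1+o(1)]\,e^{-E/T}-e^{-\eta}\right\},}\tag{34}$$

$$\boxed{\frac{\langle J\rangle}N=[1+o(1)]\frac{n_0\,e^{-\eta}}{(2\pi T)^{3/2}}.}\tag{35}$$

The relative error in (34) vanishes whenever $E_t-E$ exceeds a fixed positive multiple of $T$. The result thus resolves the layer in which the King distribution differs from a sharply cut Maxwellian.

## 6 Gaussian plasma and electron temperature measurement

### 6.1 Ion and electron numbers

Take $n_i\propto e^{-r^2/2\sigma^2}$ and neglect the ions beyond $r_t$. The fraction of ions outside the radius $x\sigma$ is

$$G(x)={\rm erfc}(x/\sqrt2)+\sqrt{2/\pi}\,xe^{-x^2/2}.$$

Define $x$ by $\Delta N=N_i-N=N_iG(x)$. Integration by parts in (10) gives

$$D=\sqrt{\frac2\pi}\frac{N_i}\sigma e^{-x^2/2}-\frac{\Delta N}{r_t},\qquad W_0=\frac{N_i^2\,G(\sqrt2x)}{2\sqrt\pi\,\sigma}-\frac{\Delta N^2}{2r_t}.\tag{36}$$

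In (37), (38) and Table 1 we omit the terms in $1/r_t$.

Photoionization creates a neutral cloud with energy $N_ik^\gamma$, where $k^\gamma$ is the excess energy per photon. The threshold ion number for trapping is $N_*=\sqrt{\pi/2}\,k^\gamma\sigma$. For $U=N_ik^\gamma$, equation (11) becomes $G(\sqrt2x)=2\sqrt2N_*/N_i$. When $N_i/N_*\to\infty$, this yields

$$\Delta N_\infty\sim\left(\frac8\pi\ln\frac{N_i}{N_*}\right)^{1/4}\sqrt{N_iN_*}.\tag{37}$$

Electrons that cross $r_t$ before the orbit-averaged stage can only reduce $U$. By (12), this value of $\Delta N_\infty$ is therefore a ceiling on the imbalance. By (18), the ceiling for the actual $U$ is reached.

C05 fitted the early losses measured by Killian et al. (1999) with $\Delta N\approx\sqrt{N_iN_*}$. The ceiling has the same power law and lies about a factor of two higher (Table 1). We do not derive the early-time coefficient. Energy balances have also been used to estimate the cooling of charging nanoplasmas (Reinholz et al. 2017).

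**Table 1.** Values of the closed formulae (36). The coefficient $\alpha$ is defined in (38).

| $x$ | $\Delta N/N_i$ | $\alpha$ | $N_i/N_*$ with this final state | $\Delta N_\infty/\sqrt{N_iN_*}$ |
|---|---|---|---|---|
| 1.5 | 0.52 | 1.61 | 13 | 1.91 |
| 2 | 0.26 | 1.93 | 61 | 2.05 |
| 2.5 | 0.10 | 2.28 | 480 | 2.20 |
| 3 | 0.029 | 2.64 | 6400 | 2.35 |

### 6.2 Determination of the temperature

We now restore laboratory units. Equation (12) gives, for every isotropic distribution,

$$\alpha\,\eta k_BT\ge\sqrt{\frac2\pi}\,\frac{q_e^2}{4\pi\varepsilon_0}\frac{\Delta N}\sigma,\qquad\alpha=G(x)e^{x^2/2}.\tag{38}$$

By (18) and (19), this becomes an equality at late times. For a deep well, the fitted coefficient 1.9 of C05 must therefore be replaced by $\alpha$. The two agree near an imbalance of one quarter, but $\alpha$ grows as $[(4/\pi)\ln(N_i/\Delta N)]^{1/2}$ towards neutrality.

The parameter $\eta$ follows from the measured current. Equation (35) becomes

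$$\frac{e^\eta}{\eta^{3/2}}\sim4\sqrt{2\pi}\left(\frac{q_e^2}{4\pi\varepsilon_0}\right)^2\frac{n_0N\ln\Lambda}{m_e^{1/2}D^{3/2}\langle J\rangle},\qquad k_BT\sim\frac D\eta,\tag{39}$$

where $D$ is (36) multiplied by $q_e^2/4\pi\varepsilon_0$, and the large root $\eta$ is taken. In quiet windows, the cloud parameters and the escape current thus give $\eta$ with vanishing absolute error and $T$ with vanishing relative error.

The rate (35) has the form familiar from escape in a prescribed bath. What is new is its derivation for the nonlinear, self-consistent problem.

### 6.3 Range of validity

The results are statements about equation (3). We have not proved that its solutions stay regular. The bound (5) excludes collapse in space, but it does not by itself bound $f$. For the spatially homogeneous Landau equation, regularity was proved by Guillen & Silvestre (2023).

A real plasma expands and recombines, and an applied field breaks its spherical symmetry. Since $\eta$ grows only logarithmically, corrections to (27), (34) and (39) may be large within its lifetime, and we have not bounded them at a given $\eta$. The inequalities (5) and (12) need no such limit.

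Orbit averaging also requires a long mean free path. Witte & Roberts (2017) found this condition violated in their simulations at 2–10 K. Equation (39) should be used only where it holds.

## 7 Conclusion

Electrons in an ion cloud and stars in a cluster share a kinetic equation, but the sign of the force gives them different fates. In every regular solution, the electrons keep a bounded density and evaporate until their excess energy has been stored in the electric field. The final charge follows from $W_0(N_\infty)=U$, and the temperature falls as $D_\infty/\ln t$.

For decreasing distributions, the King model is a late-time consequence of the nonlinear equation, in the averaged sense of (34). Its amplitude, depth and escape rate are fixed by the dynamics, which removes the free parameter from the temperature measurement of C05. The next steps are to bound the corrections at moderate $\eta$ and to include the motion of the ions.
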